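\documentclass[12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newcounter{parag}[section]
\renewcommand{\theparag}{\thesection.\arabic{parag}}
\newcommand{\prg}[1]{\par\bigskip\refstepcounter{parag}\noindent{\bf\theparag\ \ #1.}\ }
\newcommand{\step}[1]{\par\medskip\noindent{\em #1.}\ }
\newtheorem{theorem}{Theorem}[parag]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\IH}{\mathbb H}
\newcommand{\per}[1]{\overline{#1}}
\newcommand{\mf}{M/\F}
\newcommand{\vf}{V/\F_V}
\newcommand{\Om}{\Omega}
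\newcommand{\om}{\omega}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Gr}{Gr}

\title{\Large\bf The BIC of a singular Riemannian foliation:\\ finiteness and Poincar\'e duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be any singular Riemannian foliation on a complete manifold $M$. We show that its basic intersection cohomology $\IH^*_{\per p}(\mf)$ satisfies Poincar\'e duality, twisted by a flat line bundle, for every pair of complementary perversities. It is finite dimensional as soon as the space of leaf closures is compact. For compact $M$, the duality holds without twisting exactly when the regular part of $\F$ is transversally orientable and taut. No group action and no orientation are assumed.
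\end{abstract}

\bigskip

The basic cohomology of a regular Riemannian foliation on a compact manifold is finite dimensional \cite{ESH} and satisfies Poincar\'e duality, in general after a twist \cite{KT,Se,EH}. For a singular Riemannian foliation (SRF) it is still finite dimensional \cite{W,Ca}, but the duality already fails for an isometric flow on a sphere. To restore it, Saralegi-Aranguren and Wolak introduced the basic intersection cohomology $\IH^*_{\per p}(\mf)$, or BIC \cite{SW05}.

They proved finiteness and duality of the BIC for the orbits of an abelian group of isometries of a compact oriented manifold \cite{SW06}. They later removed commutativity \cite{SW12,SW16}, the duality requiring an orientability condition on the action. Royo Prieto treated singular Riemannian flows \cite{RP}. For a general SRF on a compact manifold, these three authors computed the group of top degree \cite{RSW05}, and they set the general duality as a goal in \cite{RSW09}.

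We settle the general case. If $\F$ is an SRF of codimension $\ell$ on a complete manifold $M$, there is a flat line bundle $\cO$ on $M$ such that integration gives an isomorphism
$$
\IH^i_{\per p}(\mf;E)\cong\Hom\big(\IH^{\ell-i}_{\per q,c}(\mf;E^*\otimes\cO),\R\big)
$$
(cf.\ Theorem \ref{TPD}). Here $\per p$ and $\per q$ are complementary perversities, $c$ stands for transversely compact supports, and $E$ is any flat bundle having a metric which is parallel along the leaves. These groups are finite dimensional when the space of leaf closures is compact (cf.\ Theorem \ref{TF}). For compact $M$ we also determine when the twist disappears (cf.\ Corollary \ref{taut}).

The proofs in \cite{SW06,SW12,SW16} use a compact group acting on $M$, which is not available here. Instead we write a tube around a leaf closure as a twisted product $Q\times_KV$, where $K$ is compact and $Q$ carries a Lie foliation with dense leaves. Density makes the direction of $Q$ contribute only a finite dimensional exterior algebra, and the duality of the tube then follows from that of a link. The model builds on Molino's theory, on the slice theorem of Mendes and Radeschi \cite{MR19}, and on the linearization of an SRF developed in \cite{AR,AIMS,dMS}. In particular, lifting to a frame bundle and looking for a compatible connection there is the strategy of de Melo and Struchiner \cite{dMS}. The line bundle $\cO$ and the integral are, on the regular stratum, those of Sergiescu \cite{Se}.

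Section 1 recalls what we need about SRFs. The twisted product and the bundle $\cO$ are constructed in Section 2. In Section 3 we describe the BIC of a slice and of a tube. The theorems are proved in Section 4.

\medskip

Throughout, $(M,\mu)$ is a connected complete Riemannian manifold of dimension $m$, without boundary. Maps are smooth, and $\I$ denotes a foliation by points.

\section{Singular Riemannian foliations}

The results of this section are known. General references are \cite[Chapters 4--6]{Mo}, \cite[\S2]{LT} and \cite{AC}.

\prg{Conical charts}\label{charts}
An {\em SRF} $\F$ on $(M,\mu)$ is a partition into connected immersed submanifolds, the leaves, with two properties. The vector fields tangent to the leaves span the tangent spaces of the leaves, and a geodesic perpendicular to one leaf is perpendicular to all the leaves it meets. We write $\ell$ for the smallest codimension of a leaf.

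The {\em strata} are the components of the sets on which the dimension of the leaves is constant. They form a locally finite family of embedded submanifolds, and $\F$ induces a regular Riemannian foliation $\F_S$ on each stratum $S$. One stratum $R$ is open and dense. The others, called {\em singular}, have codimension at least $2$. A point of a singular stratum of codimension $n$ is the centre of a {\em conical chart}, that is, a foliated diffeomorphism from
$$
(\R^{m-n}\times\R^n,\ \mathcal H\times c\G)
$$
onto a neighbourhood of the point. Here $\mathcal H$ is a foliation by parallel affine subspaces. The {\em link} $\G$ is an SRF of the round sphere $\bS^{n-1}$ without $0$-dimensional leaves, and its cone $c\G$ is an SRF of the Euclidean space $\R^n$.

A covariant tensor on a regular foliated manifold is {\em basic} if it comes from the local leaf spaces. Pull-backs of basic tensors by foliated maps are basic. The transverse metric $\mu_T(X,X')=\mu(X^\perp,X'^\perp)$ is a basic tensor on $R$.

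A diffeomorphism $f$ maps leaves onto leaves if and only if $f$ and $f^{-1}$ pull tangent vector fields back to tangent vector fields. Hence this property passes to limits, provided the maps and their inverses converge in the $C^1$ topology on compact sets.

\prg{Leaf closures}\label{closures}
We use the following two theorems.
\begin{itemize}
\item[(E)] {\em Equifocality} \cite[\S4.3]{LT}, \cite{AT}. Let $\gamma$ be a geodesic perpendicular to the leaves and let $y$ lie in the leaf of $\gamma(0)$. There is a geodesic $\gamma'$ with the same speed, perpendicular to the leaves, such that $\gamma'(0)=y$ and $\gamma'(s)$ lies in the leaf of $\gamma(s)$ for all $s$.
\item[(C)] {\em Closures} \cite{Mo,AR}. The closures of the leaves are closed embedded submanifolds, each contained in a stratum. They form an SRF $\overline\F$ of $(M,\mu)$.
\end{itemize}
In particular, on a leaf closure $N$ the foliation $\F_N$ is regular and Riemannian, and all its leaves are dense. We write $d_Z$ for the distance to a set $Z$.

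\begin{lemma}\label{homot}
{\rm(a)} If $Z$ is closed and saturated, then $d_Z$ is constant on the leaves.

{\rm(b)} Let $N$ be a closed saturated submanifold. Suppose that $\exp$ maps $\{v\in\nu N: |v|<\varepsilon\}$ diffeomorphically onto $\{d_N<\varepsilon\}$, where $0<\varepsilon\le\infty$. If $|v|,|w|<\varepsilon$ and $\exp v$, $\exp w$ lie in one leaf, then so do $\exp sv$, $\exp sw$ for each $s\in\R$.

{\rm(c)} If $N$ is a leaf closure, then such an $\varepsilon$ exists.
\end{lemma}

\begin{proof}
A shortest geodesic from a point to $Z$ is perpendicular to the leaves, so (E) gives (a).

For (b), we have $|v|=|w|$ by (a). By (E) there is a geodesic $\gamma'$ of speed $|w|$ with $\gamma'(1)=\exp w$ and with $\gamma'(s)$ in the leaf of $\exp sv$. As $\gamma'(0)\in N$, it is the shortest geodesic from $N$ to $\exp w$. Thus $\gamma'(s)=\exp sw$.

For (c), choose $\varepsilon$ such that the normal geodesics from one point of $N$ realize the distance to $N$ up to length $2\varepsilon$. By (E) and (a), applied to $\overline\F$, the same is true at every point of $N$. So there is no cut point at distance less than $2\varepsilon$.
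\end{proof}

For a leaf closure $N$ and $\varepsilon$ as in (b), we call $T=\{d_N<\varepsilon\}$ a {\em tube}. We identify $T$ with the whole bundle $\nu N$, by composing $\exp$ with a radial diffeomorphism equal to the identity near the zero section. By the lemma, the norm is then constant on the leaves, and the projection $\tau\colon T\to N$ and the homotheties of $\nu N$ are foliated.

The distance between leaf closures makes $M/\overline\F$ a metric space whose closed balls are compact. Its open subsets correspond to the saturated open subsets of $M$, and its small balls to the tubes. The functions of $d_N^2$ provide smooth basic partitions of unity subordinate to any saturated open covering. A closed saturated set is {\em transversely compact} if its image in $M/\overline\F$ is compact.

\prg{Regular foliations}
We need Molino's structure theory in the following form \cite{Mo77,Mo,AC}.
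\begin{itemize}
\item[(M1)] Suppose that the normal bundle of a regular foliation has a coframe of basic $1$-forms, and that the dual frame is represented by complete vector fields. Then the leaf closures are the fibres of a smooth fibration over a Hausdorff manifold.
\item[(M2)] For a regular Riemannian foliation with a complete bundle-like metric, (M1) applies to the lifted foliation $\F^\sharp$ on the bundle of transverse orthonormal frames. Call $\pi_W$ the fibration and $W$ its base. On the original manifold there is a locally constant sheaf $\cC$ of germs of transverse Killing fields $Z$, whose natural lifts $Z^\sharp$ commute with all global transverse fields of $\F^\sharp$. The lifts of a local basis of $\cC$ form a frame of $\ker(\pi_W)_*/T\F^\sharp$.
\end{itemize}

\section{The foliation near a leaf closure}

In \ref{linear}--\ref{twisted} we work with a leaf closure $N$ and a tube $T\equiv\nu N$. We put $r=\codim_N\F_N$.

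\prg{Linear charts}\label{linear}
A {\em slice} is a Euclidean space $V=\R^k\times\R^n$ with the SRF $\F_V=\I\times c\G$, where $\G$ is a link. We allow $n=0$. We write $R_V$ for the regular stratum of $V$ and $\ell_V$ for the codimension of $\F_V$.

\begin{proposition}\label{plin}
There is a slice $V$ such that $\nu N$ has an atlas of vector bundle charts
$$(N_0\times V,\F_{N_0}\times\F_V)\longrightarrow(\nu N|_{N_0},\F)$$
which are foliated diffeomorphisms and are isometric on the fibres. In particular $\ell=r+\ell_V$.
\end{proposition}

\begin{proof}
Take a conical chart at a point of $N$ (an ordinary foliated chart if $N\subset R$). In it, $N$ is an $\mathcal H$-saturated submanifold of $\R^{m-n}\times\{0\}$. Straightening this submanifold, we get a foliated diffeomorphism $\varphi$ from a neighbourhood of $N_0\times\{0\}$ in $N_0\times V$ onto an open subset of $\nu N$, with $\varphi(y,0)=y$. The maps $(y,v)\mapsto s^{-1}\varphi(y,sv)$ are foliated. As $s\to0$ they converge, together with their inverses, to a vector bundle isomorphism $\varphi_0\colon N_0\times V\to\nu N|_{N_0}$. By \ref{charts}, $\varphi_0$ is a foliated diffeomorphism.

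Write $|\varphi_0(y,v)|^2=\langle B_yv,v\rangle$ with $B_y$ symmetric and positive. This function is constant on the leaves. So $B_y$ is constant on the leaves of $\F_{N_0}$, and $v\mapsto\langle B_yv,v\rangle$ is constant on those of $\F_V$. We claim that $B_y^{-1/2}$ preserves $\F_V$ (compare \cite{MR20}).

If a subspace $V'$ is saturated, then so is $V'^\perp=\{v: d_{V'}(v)=|v|\}$. The eigenspace of the largest eigenvalue $\lambda$ is $\{v:\langle B_yv,v\rangle=\lambda|v|^2\}$, which is saturated. Repeating the argument inside its orthogonal complement, we see that all the eigenspaces $V_j$ are saturated, and so are the $V_j^\perp$. Now $B_y^{-1/2}$ is a product of homotheties around the subspaces $V_j^\perp$, and these are foliated by Lemma \ref{homot}(b). This proves the claim.

Thus $(y,v)\mapsto\varphi_0(y,B_y^{-1/2}v)$ is a chart of the required kind. Overlapping charts have isometric slices, and $N$ is connected, so one slice serves for all of them.
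\end{proof}

We call these charts {\em linear}. Their transition functions take values in the group $H\subset O(V)$ of isometries preserving $\F_V$, which is compact by \ref{charts}. Let $\mathfrak h$ be its Lie algebra and put
$$
\mathfrak g=\{\xi\in\mathfrak h:\ \xi v\in T_v\F_V\text{ for all }v\in R_V\}.
$$
This subspace is invariant under $H$, hence an ideal. As $\dim\mathfrak h<\infty$, finitely many points $v$ suffice to define it. We fix an $H$-invariant function $\phi\geq0$, with compact support in $R_V$, which is positive at these points and not identically zero.

\prg{Riemannian flat bundles}
A flat real vector bundle $E$ on $M$ is {\em Riemannian} if it has a fibre metric which is parallel along the leaves. Examples are the orthogonal local systems, and the trivial line bundle with connection $d+\kappa$ for a closed basic $1$-form $\kappa$. The class is stable under duals and tensor products. On a tube, radial parallel transport identifies $E$ with the flat bundle $\tau^*(E|_N)$.

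\begin{lemma}\label{metric}
Let $E$ be a flat bundle on $M$. If $E|_R$ has a metric parallel along the leaves, then $E$ is Riemannian.
\end{lemma}

\begin{proof}
In a linear chart, define a metric on $E_y$ by $\int_V\langle\cdot,\cdot\rangle_{(y,v)}\,\phi(v)\,dv$. It does not depend on the chart, since $\phi$ is $H$-invariant. In a flat frame its coefficients are basic functions on $N_0$. So its pull-back by $\tau$ is parallel along the leaves of $T$. These metrics can be glued by a basic partition of unity.
\end{proof}

\prg{Twisted product}\label{twisted}
The next result replaces the group action of \cite{SW06,SW12,SW16}.

\begin{proposition}\label{ptw}
Let finitely many Riemannian flat bundles $E$ be given. There are a compact Lie group $K$, a homomorphism $K\to H$, a principal $K$-bundle $Q\to N$ and a $K$-invariant regular foliation $\F_Q$ with the following properties.
\begin{itemize}
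\item[\rm(a)] $T=Q\times_KV$. The projection $\Psi\colon Q\times V\to T$ maps $T\F_Q\times T\F_V$ onto $T\F$ at each point of $Q\times R_V$, and $Q\to N$ maps $T\F_Q$ onto $T\F_N$.
\item[\rm(b)] The leaves of $\F_Q$ are dense. The space $\mathfrak l^*$ of basic $1$-forms on $Q$ is mapped isomorphically, by evaluation, onto each conormal space of $\F_Q$.
\item[\rm(c)] Each $E|_N$ is of the form $Q\times_KE_0$, for an orthogonal representation $E_0$ of $K$. Its flat connection is $d+\varpi$ with $\varpi\in\mathfrak l^*\otimes\End E_0$.
\end{itemize}
\end{proposition}

\begin{proof}
\step{First step: a foliated principal bundle}
Let $P_H\to N$ be the principal $H$-bundle of foliated linear isometries $u\colon V\to\nu_yN$. For $v\in R_V$ define $\Psi_v\colon P_H\to R$ by $\Psi_v(u)=u(v)$. Consider the vectors of $TP_H$ which every $\Psi_v$ sends into $T\F$. A linear chart trivializes $P_H$, and there $\Psi_v(y,h)=(y,hv)$. So these vectors are the pairs $(X,h\xi)$ with $X\in T\F_N$ and $\xi\in\mathfrak g$. They define a regular $H$-invariant foliation $\F'$, whose leaves project onto the leaves of $\F_N$.

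\step{Second step: a basic connection}
Each $\Psi_v$ is foliated, so
$$
\sigma=\int_V(\Psi_v^*\mu_T)\,\phi(v)\,dv
$$
is a smooth, basic, positive semidefinite tensor on $P_H$. If $(X,h\xi)$ is in its kernel, then $X\in T\F_N$, and $\xi v\in T_v\F_V$ whenever $\phi(v)>0$. By the choice of $\phi$ we get $\xi\in\mathfrak g$. Thus $\sigma$ is a transverse metric for $\F'$.

The fundamental vector fields of $H$ are foliate, and they embed $\mathfrak h/\mathfrak g$ in each normal space of $\F'$. The $\sigma$-orthogonal projection onto this subspace is therefore a basic $1$-form $\om_H$ with values in $\mathfrak h/\mathfrak g$.

\step{Third step: a transverse parallelism}
Let $P\to N$ be the fibre product of $P_H$ with the orthonormal frame bundles of $TN/T\F_N$ and of the bundles $E|_N$. Its structure group $\Gamma$ is compact. Declare a vector tangent to $\F_P$ when it projects into $T\F'$ and all the orthonormal frames are parallel in its direction (for the Bott connection and the flat connections). This is a $\Gamma$-invariant regular foliation, and its leaves project onto those of $\F_N$.

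The connection form $\varpi$ of $E$ in the tautological frame vanishes on $T\F_P$ and satisfies $d\varpi=-\varpi\wedge\varpi$. So it is basic. Now take $\om_H$, the canonical form and the transverse Levi-Civita form of $\F_N$, and the skew-symmetric parts of the forms $\varpi$. Together they make a basic coframe of $TP/T\F_P$.

Represent the dual frame by vector fields whose projections to $N$ are perpendicular to $\F_N$. These projections have bounded length. Since $N$ is complete and $P\to N$ is proper, the vector fields are complete. By (M1), the leaf closures of $\F_P$ are the fibres of a smooth fibration $P\to W_P$.

\step{Last step: reduction}
A leaf closure of $\F_P$ has closed and dense image in $N$, so it meets every fibre of $P$. Hence the smooth action of $\Gamma$ on $W_P$ is transitive. Choose a leaf closure $Q$, and let $K$ be its stabilizer. The fibration is then an equivariant map from $P$ to a homogeneous space of $\Gamma$, and its fibre $Q$ is a smooth reduction of $P$ to $K$. Let $\F_Q$ be the restriction of $\F_P$.

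Its leaves are dense, and (a) holds by construction. The coframe of the third step restricts to basic forms which span the conormal spaces of $\F_Q$ and define a transverse metric. The norm of a basic $1$-form is a basic function, hence a constant. So evaluation at a point is also injective. This gives (b), and (c) follows since $\varpi$ is basic.
\end{proof}

\prg{Orientation bundle and integral}\label{integral}
The construction below is due to Sergiescu \cite{Se}. We give the details in the form we need.

Take a locally finite basic partition of unity $(f_j)_{j\geq1}$ on $R$, with transversely compact supports in $R$, and put $f=\sum jf_j$. The sets $\{f\le C\}$ are closed in $M$. So $(1+|df|^2)\mu$ is a complete bundle-like metric on $R$, and (M2) applies. We obtain $\pi_W\colon R^\sharp\to W$ and the sheaf $\cC$, which we view as a flat bundle. Put
$$
\cO=|\det\cC|\otimes\mathfrak o ,
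$$
where $\mathfrak o$ is the orientation line bundle of $TR/T\F$. The positive flat sections of $|\det\cC|$ are the symbols $|Z_1\wedge\dots\wedge Z_d|$, for $(Z_i)$ a local basis of the sheaf $\cC$.

\begin{lemma}
The bundle $\cO$ extends to a Riemannian flat line bundle on $M$.
\end{lemma}

\begin{proof}
By general position, $\pi_1(R)\to\pi_1(M)$ is onto, and its kernel is normally generated by the meridians of the strata of codimension $2$. The link of such a stratum is a circle with one leaf. So, in a conical chart, the meridian lies in a fibre of a submersion defining $\F_R$. Transverse fields and transverse orientations come back unchanged along this loop. Hence $\cO$ extends.

For a local section $Z$ of $\cC$, the transverse norm of $Z^\sharp$ is $O(\ell)$-invariant and basic. This defines on $\cC$, and so on $\cO|_R$, a metric parallel along the leaves. Now apply Lemma \ref{metric}.
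\end{proof}

A basic $\ell$-form $\om$ on $R$ with values in $\cO$ is locally $\lambda\otimes|Z_1\wedge\dots\wedge Z_d|$, where $\lambda$ is a basic transverse density. Thus $\om$ has a sign at each point. Multiplying $\lambda$ by the Haar density of the fibres gives a basic transverse density $\lambda^\sharp$ on $R^\sharp$. The contraction $\lambda^\sharp(Z_1^\sharp,\dots,Z_d^\sharp,-)$ is a global section of the pull-back of the density bundle of $W$. It is constant along the leaves, hence along the fibres of $\pi_W$. So it is a density $\om_W$ on $W$, with the same sign as $\om$. Whenever $\om_W$ is integrable we put
$$
\int\om=\int_W\om_W .
$$
If the support of $\om$ is a transversely compact subset of $R$, then $\om_W$ has compact support.

\begin{lemma}\label{stokesR}
If $\beta$ is a basic $(\ell-1)$-form with values in $\cO$, whose support is a transversely compact subset of $R$, then $\int d\beta=0$.
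\end{lemma}

\begin{proof}
The transverse volume and the metric of $\cO$ give a positive basic $\ell$-form $\om$ on $R$. Write $\beta=i_X\om$, with $X$ a transverse field. Then $d\beta=L_X\om$. The horizontal lift of $X$ is a global $O(\ell)$-invariant transverse field on $R^\sharp$. It commutes with the $Z_i^\sharp$ and projects to a compactly supported vector field $X_W$. Therefore $(d\beta)_W=L_{X_W}\om_W$, which has integral zero.
\end{proof}

\section{Basic intersection cohomology}

\prg{Perverse forms}\label{perverse}
We recall the definitions of \cite[1.3, 3.1, 3.2]{SW06}. Passing to polar coordinates in a conical chart, and repeating the operation in the link, produces a manifold with corners $\wt M$ whose interior is $R$. Over a conical chart it is
$$
\R^{m-n}\times[0,\infty[\times\wt\bS^{n-1}.
$$
By Hadamard's lemma, applied at each stage, changes of charts and foliated diffeomorphisms lift to these blow-ups.

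A form $\om$ on $R$ is {\em perverse} if it extends smoothly to $\wt M$. Let $S$ be a singular stratum. We write $\|\om\|_S\le j$ when, in the conical charts centred on $S$, the pull-back of $\om$ to the face $\R^{m-n}\times\{0\}\times\wt\bS^{n-1}$ has only components of degree at most $j$ in the last factor. For $j<0$ this means that the pull-back vanishes. The same definitions apply to forms with values in a flat bundle.

These notions are invariant under foliated diffeomorphisms. Smooth forms on $M$ satisfy $\|\om\|_S\le0$. If $N'$ is a manifold with any regular foliation, the blow-up of $N'\times V$ is $N'\times\wt V$. In a local coframe $(\theta^i)$ of $N'$, a form $\sum\theta^I\wedge\om_I$ satisfies $\|\cdot\|_{N'\times S}\le j$ exactly when the $\om_I$ are smooth families of forms on $\wt V$ with $\|\om_I\|_S\le j$.

\prg{The BIC}
A {\em perversity} $\per p$ assigns an integer to each singular stratum. The top perversity is
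$$\per t(S)=\ell-\codim_S\F_S-2,$$
and $\per p$, $\per q$ are {\em complementary} if $\per p+\per q=\per t$. Let $E$ be a flat bundle and write $d$ for its covariant differential. An $E$-valued form $\om$ is basic if $i_X\om=i_Xd\om=0$ for all $X$ tangent to $\F$.

For a saturated open set $U$, let $\Om^*_{\per p}(U/\F;E)$ be the complex of $E$-valued basic perverse forms on $U\cap R$ such that
$$
\|\om\|_S\le\per p(S)\quad\text{and}\quad\|d\om\|_S\le\per p(S)\qquad\text{for every singular stratum } S.
$$
Its cohomology is the BIC $\IH^*_{\per p}(U/\F;E)$. The subscript $c$ means that the support, closed in $U$, is transversely compact. We omit $E$ when it is the trivial line bundle. The symbols $\Om^*$ and $H^*$ without a perversity refer to ordinary smooth basic forms. Perversities add under the wedge product. Since $R$ is connected, $\IH^0_{\per0}(\mf;E)$ is the space of parallel sections of $E$.

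A perversity on $M$ induces one on the slice $V$ of a tube: give to a stratum $S'$ the value of the stratum containing $\Psi(Q\times S')$. This perversity is $K$-invariant, and it induces one on the link in turn. Counting codimensions in a linear chart shows that $\per t$ induces $\per t$.

\prg{Local calculations}
Let $V$ be a slice with $n>0$. Write $\bS=\bS^{n-1}$, let $R_\bS$ be its regular stratum and $\ell_\bS$ the codimension of $\G$. Let $\vartheta$ be the stratum $\R^k\times\{0\}$, and put $Y=\R^k\times[0,\infty[$. Then
$$
\wt V=Y\times\wt\bS,\qquad \ell_V=k+1+\ell_\bS,\qquad \per t(\vartheta)=\ell_\bS-1 .
$$
Choose a compactly supported $k$-form $\zeta_0$ on $\R^k$ with integral $1$, and a compactly supported function $\psi$ on $[0,\infty[$ equal to $1$ near $0$. Put $\zeta=d\psi\wedge\zeta_0$ and orient $Y$ so that $\int_Y\zeta=1$. The following formulae are essentially those of \cite[3.5, 3.7]{SW06}.

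\begin{lemma}\label{cone}
{\rm(a)} Pull-back from $\bS$ gives $\IH^i_{\per p}(\vf)\cong\IH^i_{\per p}(\bS/\G)$ for $i\le\per p(\vartheta)$. For $i>\per p(\vartheta)$ we have $\IH^i_{\per p}(\vf)=0$.

{\rm(b)} Multiplication by $\zeta$ gives $\IH^{k+1+j}_{\per q,c}(\vf)\cong\IH^j_{\per q}(\bS/\G)$ for $j>\per q(\vartheta)$. For $j\le\per q(\vartheta)$ we have $\IH^{k+1+j}_{\per q,c}(\vf)=0$.

{\rm(c)} The same maps give $H^i(R_V/\F_V)\cong H^i(R_\bS/\G)$ and $H^{k+1+j}_c(R_V/\F_V)\cong H^j_c(R_\bS/\G)$. Moreover $H^*(\vf)=\R$.
\end{lemma}

\begin{proof}
Put $L=\Om^*_{\per p}(\bS/\G)$. Let $L'\subset L$ be the truncation at $\per p(\vartheta)$, consisting of the forms of lower degree and the cocycles of degree $\per p(\vartheta)$. Both are closed subspaces of $\Om^*(\wt\bS)$, so they are stable under differentiation and integration with respect to parameters. By definition,
$$
\Om^*_{\per p}(\vf)=\{\om\in\Om^*(Y;L):\ \om|_{\partial Y}\in\Om^*(\partial Y;L')\}.
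$$
The homotopy operator of the contraction $y\mapsto sy$ of $Y$ preserves this complex and retracts it onto $L'$. This is (a).

For (b), define $L$ and $L'$ with $\per q$. We have the exact sequence
$$
0\to\Om^*_{\per q,c}(\vf)\to\Om^*_c(Y;L)\to\Om^*_c(\partial Y;L)/\Om^*_c(\partial Y;L')\to0 .
$$
The middle term is acyclic, by integration from infinity along $[0,\infty[$. By the Poincar\'e lemma with compact supports, the cohomology of the last term in degree $k+j$ is $H^j(L)$ for $j>\per q(\vartheta)$, and $0$ otherwise. It is represented by the forms $\zeta_0\wedge\beta$. The connecting map sends $[\zeta_0\wedge\beta]$ to $[\zeta\wedge\beta]$.

In (c), use the two Poincar\'e lemmas on the interior of $Y$, and the foliated homotopy $v\mapsto sv$ of $V$.
\end{proof}

\prg{The tube}
Fix a tube $T=Q\times_KV$ as in Proposition \ref{ptw}. Let $E$ be one of the given bundles, or a tensor product of these and their duals. Let $A$ be one of the five complexes
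$$
\Om^*_{\per p}(\vf),\quad\Om^*_{\per p,c}(\vf),\quad\Om^*(\vf),\quad\Om^*(R_V/\F_V),\quad\Om^*_c(R_V/\F_V).
$$
We write $C(A;E)$ for the complex of $E$-valued forms defined in the same way, with $T$ in place of $V$ and $T\cap R$ in place of $R_V$.

The map $(g,v)\mapsto(g,gv)$ is a foliated diffeomorphism of $(K\times V,\I\times\F_V)$, so $K$ acts smoothly on $\wt V$. As $A$ is defined by closed conditions and a condition on supports, it is stable under $K$, under the Lie derivatives $L_\xi$ for $\xi\in\mathfrak k$, and under averaging. It is also stable under the contractions $i_\xi$. Indeed, the fundamental vector fields are foliate and tangent to the faces, so $i_\xi$ preserves basic forms and does not increase $\|\cdot\|_S$; and $di_\xi=L_\xi-i_\xi d$. We denote by $\Av$ the average over $K$.

For $\theta\in\mathfrak l^*$ and $\xi\in\mathfrak k$, the function $\theta(\xi_Q)$ is basic, hence constant. Let $\mathfrak m^*\subset\mathfrak l^*$ be the annihilator of $\mathfrak k$. It is a representation of $K$ of dimension $r$, by Proposition \ref{ptw}(a),(b).

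\begin{proposition}\label{graded}
The complex $C(A;E)$ has a filtration $F^0\supset\dots\supset F^r\supset F^{r+1}=0$ by subcomplexes, with $F^0=C(A;E)$ and
$$
\Gr^a\cong\big(\Lambda^a\mathfrak m^*\otimes E_0\otimes A\big)^K .
$$
The differential of $\Gr^a$ is that of $A$, up to sign. The filtrations and these isomorphisms are compatible with wedge products and with inclusions between the complexes $A$.
\end{proposition}

\begin{proof}
\step{First step: pull-back to $Q\times V$}
An $E$-valued form on $T\cap R$ corresponds, through $\Psi^*$, to a $K$-invariant $E_0$-valued form $\om$ on $Q\times R_V$ which is horizontal for the diagonal action. The differential becomes $d+\varpi$. By Proposition \ref{ptw}(a),(c), the form on $T\cap R$ is basic if and only if $\om$ is basic for $\F_Q\times\F_V$.

In that case Proposition \ref{ptw}(b) allows us to write $\om=\sum\theta^I\wedge\om_I$. Here the $\theta^I$ form a basis of $\Lambda\mathfrak l^*$, and the $\om_I$ are $E_0$-valued basic forms on $R_V$ depending on a point of $Q$. They are constant along the leaves of $\F_Q$. These leaves are dense, so the $\om_I$ do not depend on that point.

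Over a linear chart, $\Psi$ is a projection $N_0\times K\times V\to N_0\times V$ composed with a diffeomorphism $(y,g,v)\mapsto(y,g,h(y)gv)$, where $h$ takes values in $H$. By \ref{perverse}, $\Psi^*$ preserves perverse forms and their degrees. Moreover
$$
(d+\varpi)\om=\sum\big((d+\varpi)\theta^I\big)\wedge\om_I+\sum\pm\,\theta^I\wedge d\om_I ,
$$
where $(d+\varpi)\theta^I\in\Lambda\mathfrak l^*\otimes\End E_0$. So $\om$ and its differential satisfy the conditions given by $\per p$ if and only if all the $\om_I$ and $d\om_I$ do.

Finally, the support of the form on $T$ is $\Psi(Q\times Z)$, where $Z$ is the union of the supports of the $\om_I$. It is transversely compact exactly when $Z$ is compact, and it lies in $R$ exactly when $Z\subset R_V$. In all five cases, then, $C(A;E)$ is the subcomplex of $K$-invariant horizontal elements of
$$
D=\Lambda\mathfrak l^*\otimes E_0\otimes A .
$$

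\step{Second step: the filtration}
Filter $D$ by $\Lambda^{\geq a}\mathfrak l^*\otimes E_0\otimes A$, and give $C(A;E)$ the induced filtration. By the formula above, the graded differential is that of $A$ up to sign.

Let $\iota_\xi$ be contraction with the fundamental vector field of $\xi\in\mathfrak k$ on $Q\times V$. If $\xi$ is annihilated by $\mathfrak l^*$, then $\xi_Q$ is tangent to $\F_Q$. Proposition \ref{ptw}(a) then shows that $\xi_V$ is tangent to $\F_V$ on $R_V$, so $\iota_\xi=0$ on $D$. Choose a basis $(\theta^j)$ of a $K$-invariant complement of $\mathfrak m^*$ in $\mathfrak l^*$, and elements $\xi_j\in\mathfrak k$ such that $\iota_{\xi_j}\theta^i=\delta^i_j$. The operator
$$
\mathsf h=\prod_j\big(1-\theta^j\wedge\iota_{\xi_j}\big)
$$
is the projection of $D$ onto its horizontal elements, with kernel $\sum\theta^j\wedge D$. In particular it is $K$-equivariant.

The leading term of a horizontal element of filtration $a$ lies in $\Lambda^a\mathfrak m^*\otimes E_0\otimes A$. Conversely, if $x$ lies in this space, then $\mathsf hx$ is horizontal with leading term $x$. So taking leading terms gives the stated isomorphism, and $F^{r+1}=0$. The compatibilities are clear.
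\end{proof}

\begin{corollary}\label{compare}
Let $A\subset A'$ be two of the five complexes. If the inclusion is a quasi-isomorphism, so is $C(A;E)\subset C(A';E)$. If it induces an isomorphism in degree $\ell_V$, then $C(A;E)\subset C(A';E)$ induces an isomorphism in degree $\ell$.
\end{corollary}

\begin{proof}
In the spectral sequence of the filtration, $E_1^{a,b}$ is the image of the idempotent induced by $\Av$ on $\Lambda^a\mathfrak m^*\otimes E_0\otimes H^b(A)$. This gives the first assertion. These terms vanish unless $a\le r$ and $b\le\ell_V$. So $H^\ell$ is the cokernel of $E_1^{r-1,\ell_V}\to E_1^{r,\ell_V}$, which gives the second.
\end{proof}

\prg{From tubes to open sets}\label{glue}
A sheaf on $M/\overline\F$ which is a module over the smooth basic functions is fine (cf.\ \ref{closures}). Consider a morphism between two bounded complexes of such sheaves, and suppose that it is a quasi-isomorphism over every tube. Then it is one on the stalks, and therefore over every saturated open set. This applies to the sheaves
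$$
U\mapsto\Om^i_{\per p}(U/\F;E),\qquad U\mapsto\Om^i(U/\F;E),\qquad U\mapsto\Om^i((U\cap R)/\F;E).
$$
It also applies to $U\mapsto\Hom(\Om^i_{\per q,c}(U/\F;E),\R)$, which is a sheaf because basic partitions of unity exist.

\section{Cohomological properties of the BIC}

In this section $\F$ is an arbitrary SRF on the complete manifold $M$, and $E$ is a Riemannian flat bundle.

\prg{Comparison with basic cohomology}
The following identifications were obtained for tame abelian actions in \cite{SW06}.

\begin{proposition}\label{limit}
The natural maps give $H^*(\mf;E)\cong\IH^*_{\per0}(\mf;E)$ and, when $\per q>\per t$, $\IH^*_{\per q}(\mf;E)\cong H^*(R/\F;E)$.
\end{proposition}

\begin{proof}
By \ref{glue} and Corollary \ref{compare} it is enough to treat a slice with trivial coefficients, and we may assume $n>0$. By Lemma \ref{cone}, both $H^*(\vf)$ and $\IH^*_{\per0}(\vf)$ reduce to the constants. If $\per q>\per t$ then $\per q(\vartheta)\geq\ell_\bS$, so the same lemma reduces the second assertion to the link. We conclude by induction on $m$.
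\end{proof}

\prg{Poincar\'e duality}
We come to the main result.

\begin{theorem}\label{TPD}
Let $\F$ be a singular Riemannian foliation of codimension $\ell$ on a complete connected Riemannian manifold $M$.

{\rm(a)} The integral $\int\om$ converges absolutely for each $\om\in\Om^\ell_{\per t,c}(\mf;\cO)$, and $\int d\beta=0$ for each $\beta\in\Om^{\ell-1}_{\per t,c}(\mf;\cO)$.

{\rm(b)} Let $U$ be a saturated open set, $E$ a Riemannian flat bundle and $\per p+\per q=\per t$. Then $(\alpha,\beta)\mapsto\int\alpha\wedge\beta$ induces, for each $i$, an isomorphism
$$
\IH^i_{\per p}(U/\F;E)\longrightarrow\Hom\big(\IH^{\ell-i}_{\per q,c}(U/\F;E^*\otimes\cO),\R\big).
$$
\end{theorem}

\begin{proof}
We argue by induction on $m$, and we prove two more statements at the same time.
\begin{itemize}
\item[(c)] The inclusion induces an isomorphism $H^\ell_c(R/\F;\cO)\to\IH^\ell_{\per t,c}(\mf;\cO)$.
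\item[(d)] There is a positive basic $\ell$-form $\om_M$ with values in $\cO$ which extends to a nowhere vanishing form on $\wt M$.
\end{itemize}
The induction hypothesis is applied only to links, which have smaller dimension. For $m\le1$ there are no links.

Two remarks on top degree will be used. A basic perverse $\ell$-form pulls back to zero on each face, since the foliation of the face has codimension $\ell-1$. So it belongs to $\Om^\ell_{\per p}$ for every $\per p$. Also, any two such forms are pointwise proportional on $R$. If the second does not vanish on $\wt M$, their ratio is a basic function which is smooth on $\wt M$.

\step{First step: the slice}
Let $V$ be the slice of a tube. We construct a linear form $J$ on $\Om^{\ell_V}_{\per t,c}(\vf)$ with the following properties.
\begin{itemize}
\item[(S1)] $J$ induces an isomorphism $\IH^{\ell_V}_{\per t,c}(\vf)\to\R$.
\item[(S2)] The pairing $J(\alpha\wedge\beta)$ induces isomorphisms $\IH^i_{\per p}(\vf)\to\Hom(\IH^{\ell_V-i}_{\per q,c}(\vf),\R)$.
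\item[(S3)] The map $H^{\ell_V}_c(R_V/\F_V)\to\IH^{\ell_V}_{\per t,c}(\vf)$ is an isomorphism.
\item[(S4)] Some basic perverse $\ell_V$-form $\om_V$ vanishes nowhere on $\wt V$.
\item[(S5)] If $f_j\colon V\to[0,1]$ are smooth basic functions tending pointwise to $1$ on $R_V$, then $J(f_j\om)\to J(\om)$.
\end{itemize}
For $n=0$ take the usual integral on $\R^k$. Suppose $n>0$. The orientation bundle of $(\bS,\G)$ is trivial, because $\bS$ is either simply connected or a circle with one leaf. Fix a trivialization and put
$$
J(\om)=\int\Big(\int_Y\om\Big),
$$
the outer integral being that of $(\bS,\G)$. If $\beta\in\Om^{\ell_V-1}_{\per t,c}(\vf)$, then
$$\int_Yd\beta=\pm\, d\int_Y\beta\pm\int_{\partial Y}\beta.$$
The last term has degree $\ell_\bS>\per t(\vartheta)$ on the link, so it vanishes. By (a) for the link, $J(d\beta)=0$.

For forms $\alpha,\beta$ on the link we have $J(\alpha\wedge\zeta\wedge\beta)=\pm\int\alpha\wedge\beta$. Since $\per p(\vartheta)+\per q(\vartheta)=\ell_\bS-1$, the conditions $i\le\per p(\vartheta)$ and $\ell_\bS-i>\per q(\vartheta)$ are equivalent. So (S2) follows from Lemma \ref{cone}(a),(b) and from (b) for the link. Property (S1) is the case $i=0$, $\per p=\per0$. Property (S3) follows from Lemma \ref{cone}(b),(c) and from (c) for the link.

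For (S4), multiply the volume form $dy$ of $Y$ by the form $\om_\bS$ given by (d) for the link. For (S5), write $\om=u\,\om_V$, with $u$ smooth and compactly supported on $\wt V$. Then $J(f_j\om)=\int(\int_Yf_ju\,dy)\,\om_\bS$. As $\om_\bS$ is integrable by (a) for the link, dominated convergence applies.

\step{Second step: proof of {\rm(c)}}
Consider the two presheaves
$$
U\mapsto\Hom\big(\IH^\ell_{\per t,c}(U/\F;\cO),\R\big),\qquad U\mapsto\Hom\big(H^\ell_c((U\cap R)/\F;\cO),\R\big).
$$
Their sections are the linear forms on $\ell$-forms which vanish on exact forms. By basic partitions of unity, both are sheaves on $M/\overline\F$. The restriction from the first to the second is an isomorphism over every tube, by (S3) and Corollary \ref{compare}. So it is an isomorphism over $M$, which proves (c).

By (c) and Lemma \ref{stokesR}, the integral on $\Om^\ell_c(R/\F;\cO)$ extends uniquely to a linear form
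$$
I\colon\Om^\ell_{\per t,c}(\mf;\cO)\longrightarrow\R
$$
which vanishes on exact forms.

\step{Third step: $I$ on a tube}
Let $T$ be a tube. Apply Proposition \ref{ptw} to $E$ and $\cO$, and take $A=\Om^*_{\per t,c}(\vf)$. By Proposition \ref{graded}, all the forms of degree $\ell$ in $C(A;\cO)$ lie in the subcomplex
$$
F^r\cong\big(\Lambda^r\mathfrak m^*\otimes\cO_0\otimes A\big)^K .
$$
Let $e$ generate the line $\Lambda^r\mathfrak m^*\otimes\cO_0$. The linear form $\om\mapsto I(\Av(e\otimes\om))$ on $A^{\ell_V}$ vanishes on exact forms. It is not zero, because a nonzero nonnegative form with transversely compact support in $T\cap R$ has positive integral. By (S1) there is a constant $c_T\ne0$ such that
\begin{equation}\label{fubini}
I\big(\Av(e\otimes\om)\big)=c_T\,J(\om)\qquad\text{for all }\om\in A^{\ell_V}.
\end{equation}

\step{Fourth step: proof of {\rm(d)}}
The group $K$ acts on $e$ by a character $\chi$ with values $\pm1$. A positive basic $\ell$-form on $T\cap R$ corresponds to an invariant element $e\otimes\om'$, where $\om'$ vanishes nowhere on the connected set $R_V$. So $K$ acts on the transverse orientation of $R_V$ by the same character $\chi$. Hence, for each $g\in K$, the form $\chi(g)g^*\om_V$ is $\om_V$ multiplied by a positive function on $\wt V$.

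It follows that $\Av(e\otimes\om_V)$ vanishes nowhere on $\wt V$. The corresponding $\ell$-form vanishes nowhere on $\wt T$, and after a change of sign it is positive. Two such forms differ by a factor which is positive up to the boundary. So a basic partition of unity glues them into a form $\om_M$ as in (d).

\step{Fifth step: proof of {\rm(a)}}
It is enough to show that each $\om\in\Om^\ell_{\per t,c}(T/\F;\cO)$ is integrable, with $\int\om=I(\om)$. Choose smooth basic functions $f_j\geq0$, with transversely compact supports in $R$, which increase to $1$ on $R$. On $T$ they come from $K$-invariant basic functions on $V$. By (\ref{fubini}) and (S5),
$$
\int f_j\om=I(f_j\om)\longrightarrow I(\om).
$$
If $\om\geq0$, we conclude by monotone convergence on $W$. In general $\om=u\,\om_M$, where the basic function $u$ comes from a smooth compactly supported function on $\wt V$. So $u$ is bounded, and $|\om|\le f\om_M$ for a smooth basic function $f\geq0$ with transversely compact support in $T$. The form $f\om_M$ is integrable by the previous case, and we conclude by dominated convergence.

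\step{Sixth step: duality on a tube}
Put $A=\Om^*_{\per p}(\vf)$ and $A'=\Om^*_{\per q,c}(\vf)$. Put also $C=C(A;E)$ and $C'=C(A';E^*\otimes\cO)$. By (a), the pairing of $C$ with $C'$ is compatible with the differentials. It vanishes on $F^aC\times F^{r-a+1}C'$, since $F^{r+1}=0$. So it defines, up to signs and a shift of degrees, chain maps
$$
F^aC\longrightarrow\Hom(C'/F^{r-a+1}C',\R).
$$
By the five lemma and descending induction on $a$, these are quasi-isomorphisms provided that the maps $\Gr^aC\to\Hom(\Gr^{r-a}C',\R)$ are. By Proposition \ref{graded}, $\Gr^aC=D_1^K$ and $\Gr^{r-a}C'=D_2^K$, where
$$
D_1=\Lambda^a\mathfrak m^*\otimes E_0\otimes A,\qquad D_2=\Lambda^{r-a}\mathfrak m^*\otimes E_0^*\otimes\cO_0\otimes A' .
$$
The pairing between them is the restriction of the pairing $\langle x,y\rangle=I(\Av(x\wedge y))$ of $D_1$ with $D_2$.

By (\ref{fubini}), this last pairing is, up to signs and the factor $c_T$, the tensor product of two pairings. One is the perfect pairing of finite dimensional spaces
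$$
(\Lambda^a\mathfrak m^*\otimes E_0)\times(\Lambda^{r-a}\mathfrak m^*\otimes E_0^*\otimes\cO_0)\longrightarrow\R e,
$$
and the other is that of (S2). So it induces an isomorphism $H(D_1)\to\Hom(H(D_2),\R)$. Furthermore
$$
\langle\Av x,y\rangle=I(\Av x\wedge\Av y)=\langle x,\Av y\rangle .
$$
Thus the idempotents induced by $\Av$ on $H(D_1)$ and $H(D_2)$ are transposes of each other. Their images are $H(D_1^K)$ and $H(D_2^K)$, so $H(D_1^K)\to\Hom(H(D_2^K),\R)$ is an isomorphism. This proves (b) for $U=T$.

\step{Last step: proof of {\rm(b)}}
By (a), the maps
$$
\Om^*_{\per p}(U/\F;E)\longrightarrow\Hom\big(\Om^{\ell-*}_{\per q,c}(U/\F;E^*\otimes\cO),\R\big)
$$
form, up to signs, a morphism of complexes of sheaves on $M/\overline\F$. We have just seen that it is a quasi-isomorphism over every tube. By \ref{glue}, it is one over every $U$.
\end{proof}

\prg{Finiteness}
Since the duality holds with coefficients, it can be applied in both directions.

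\begin{theorem}\label{TF}
Let $\F$ be a singular Riemannian foliation on a complete connected Riemannian manifold $M$, and suppose that $M/\overline\F$ is compact (for instance, that $M$ is compact). Then $\IH^*_{\per p}(\mf;E)$ is finite dimensional for every perversity $\per p$ and every Riemannian flat bundle $E$.
\end{theorem}

\begin{proof}
All supports are transversely compact. Apply Theorem \ref{TPD} to $(\per p,E)$ and to $(\per t-\per p,E^*\otimes\cO)$. Each of the spaces $\IH^i_{\per p}(\mf;E)$ and $\IH^{\ell-i}_{\per t-\per p}(\mf;E^*\otimes\cO)$ is then the dual of the other, through the same pairing up to sign. So the canonical map from the first space to its algebraic bidual is onto. This happens only in finite dimension.
\end{proof}

\prg{Tautness}
Recall that a regular foliation is {\em taut} if some metric makes all its leaves minimal. The next statement adds Poincar\'e duality to the criterion of \cite{RSW05}, as in the regular theory.

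\begin{corollary}\label{taut}
For an SRF on a compact connected manifold the following are equivalent.
\begin{itemize}
\item[\rm(i)] The flat bundle $\cO$ is trivial.
\item[\rm(ii)] $\IH^i_{\per p}(\mf)\cong\IH^{\ell-i}_{\per q}(\mf)$ for all $i$ and all complementary $\per p,\per q$.
\item[\rm(iii)] $\IH^\ell_{\per t}(\mf)\neq0$.
\item[\rm(iv)] The foliation $\F_R$ is transversally orientable and taut.
\end{itemize}
They all hold when $M$ is simply connected.
\end{corollary}

\begin{proof}
Theorems \ref{TPD} and \ref{TF} give (i)$\Rightarrow$(ii). Since $\IH^0_{\per0}(\mf)=\R$, we get (ii)$\Rightarrow$(iii). By Theorem \ref{TPD} with $E=\cO$, the dual of $\IH^\ell_{\per t}(\mf)$ is the space of parallel sections of $\cO$, which gives (iii)$\Rightarrow$(i). If $\cO$ is trivial, so is $\mathfrak o$. Finally, it is proved in \cite[\S3]{RSW05} that a transversally orientable $\F_R$ is taut if and only if $\IH^\ell_{\per t}(\mf)=\R$.
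\end{proof}

\prg{Remarks}

\smallskip
(a) For the actions on compact manifolds considered in \cite{SW06,SW16}, integration against a tangent volume form is a nonzero linear form on $\IH^\ell_{\per t}(\mf)$. So $\cO$ is trivial, this group is one dimensional, and the pairing of those papers is a constant multiple of ours.

\smallskip
(b) By Proposition \ref{limit}, the ordinary basic cohomology of any SRF on a complete manifold satisfies $H^i(\mf)\cong\Hom(\IH^{\ell-i}_{\per t,c}(\mf;\cO),\R)$.

\smallskip
(c) The twist cannot be avoided, as Carri\`ere's flow on a hyperbolic torus bundle shows \cite{Car}. Nor can ``Riemannian'' be weakened to ``conical'': there are regular foliations of compact manifolds with infinite dimensional basic cohomology \cite{Sch}.

\smallskip
(d) Completeness is needed. Foliate the simply connected surface $\R^2\setminus(\{0\}\times[0,\infty[)$ by horizontal lines and half-lines. A basic form is a pair of forms on $\R$ which agree on $]-\infty,0[$. With compact supports in this variable, the two integrals give $H^1_c=\R^2$, whereas $H^0=\R$.

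\smallskip
(e) The condition on $E$ is needed too. On the $2$-torus, take an irrational linear vector field $X$ and a constant $1$-form $\theta$ with $\theta(X)=1$. Give $E=\R^2$ the connection $d+\theta B$, where $B\ne0$ and $B^2=0$. By boundedness along the flow, the basic forms with values in $E$ take their values in $\ker B$. Those with values in $E^*$ take their values in the annihilator of $\operatorname{im}B=\ker B$. So the pairing is identically zero, although $H^0(\mf;E)=\ker B\neq0$.

\end{document}
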